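\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\BL}{E_{\mathtt{BL}}}
\newcommand{\US}{E_{\mathtt{US}}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oa}{\overline{\alpha}}

\title[Condensation in the $\mathrm{gPS}$ model]{A short proof of condensation\\ in the generalized Poland-Scheraga model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Poland-Scheraga model describes the binding of two DNA strands of different lengths. Berger, Giacomin and Khatib proved that, outside the Cram\'er regime, the surplus of bases of the longer strand ends up either in a single loop or in a free end, and they computed the odds of the two outcomes. We give a short, self-contained proof of their theorem under the same hypotheses. Once the piece that carries the surplus is removed, the partition function becomes an expectation for a centered one-dimensional random walk. One lemma on this walk then allows us to pass to the limit by dominated convergence.
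\end{abstract}

\maketitle

\section{Introduction}

In the Poland-Scheraga model of DNA denaturation \cite{PS} the two strands have the same length, and a base can pair only with the base facing it. The generalized (gPS) model \cite{GO} drops both restrictions. It was argued in \cite{NG} that the bound phase then undergoes a further transition, of condensation type. Giacomin and Khatib \cite{GK} recast the gPS model as a pinning model for a bivariate renewal. They described the \emph{Cram\'er regime}, in which the surplus of bases of the longer strand is shared among many small loops. The \emph{non-Cram\'er regime} was settled by Berger, Giacomin and Khatib \cite{BGK}: there the surplus sits in one place, a big loop or an unbound strand.

The proof in \cite{BGK} rests on a sharp estimate of the renewal mass function away from its mean direction. The number of renewal points is localized with the central and stable limit theorems, and the Fuk-Nagaev inequality is applied on each dyadic scale of the largest loop. The free partition function is then cut into five pieces, several of which are cut again. Later work gives general upper bounds on such mass functions, through multivariate local limit theorems \cite{B}, and sharp big-jump thresholds in dimension one \cite{BBY}. We know of no second proof of the theorem of \cite{BGK}.

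The proof given here replaces these decompositions with two exact formulas and one moment estimate. Its only inputs are the renewal theorem, the law of large numbers, martingale maximal inequalities and the basic properties of regular variation.

\subsection{The model}

Let $\bbN=\{1,2,\ldots\}$. Fix $\alpha>0$, $\oa\in\mathbb{R}$ and two positive slowly varying functions $L$, $\overline L$, and set
\[
K(n):=\frac{L(n)}{n^{2+\alpha}}\,,\qquad K_f(n):=\frac{\overline L(n)}{n^{\oa}}\,,\qquad K_f(0):=1\,.
\]
We assume that $\sum_{x,y\in\bbN}K(x+y)=1$, and we write $\oK:=\sum_{j\ge0}K_f(j)\in(0,\infty]$.

A \emph{trajectory} for strands of lengths $N$ and $M$ is a sequence of $k\ge0$ \emph{loops} $(x_1,y_1),\ldots,(x_k,y_k)\in\bbN^2$ such that the lengths of the \emph{free ends},
\[
V_1:=N-\sum_{l=1}^k x_l\qquad\text{and}\qquad V_2:=M-\sum_{l=1}^k y_l\,,
\]
are non-negative. Given the binding energy $h>0$, its weight is
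\[
K_f(V_1)\,K_f(V_2)\prod_{l=1}^k e^hK(x_l+y_l)\,.
\]
Let $Z^f_{N,M,h}(E)$ be the total weight of a set $E$ of trajectories. The \emph{free partition function} $Z^f_{N,M,h}$ is the weight of all trajectories, and the \emph{constrained partition function} $Z^c_{N,M,h}$ is the weight of $\{V_1=V_2=0\}$. The associated probability measures are $\bP^f_{N,M,h}$ and $\bP^c_{N,M,h}$.

As in \cite{BGK}, the \emph{size} of a loop $(x,y)$ is $y$. We denote by $\cM_1\ge\cM_2$ the two largest sizes in a trajectory, a missing loop counting as $0$.

\subsection{The non-Cram\'er regime and the tilted renewal}

Let $\zeta=\zeta(h)>0$ be the unique number for which
\[
\hat K(x,y):=K(x+y)\,e^{h-\zeta x}
\]
is a probability on $\bbN^2$. Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\ldots$ be IID with law $\hat K$, and let $\hat\tau$ be the bivariate renewal with these increments. Then $Z^c_{N,M,h}=e^{\zeta N}\bP((N,M)\in\hat\tau)$. The marginals satisfy
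\begin{equation}\label{eq:marg}
\bP(X=x)\le e^{h-\zeta x}\,,\qquad \bP(Y=y)\stackrel{y\to\infty}{\sim}c_*K(y)\,,\qquad c_*:=\sum_{x\ge1}e^{h-\zeta x}=\frac{e^h}{e^\zeta-1}\,.
\end{equation}
In particular both have a finite mean, and we set
\[
\mu:=\bE[X]\,,\quad \gamma_c:=\frac{\bE[Y]}{\bE[X]}\,,\quad \oF(y):=\bP(Y>y)\,,\quad \sigma(y):=\bE[Y^2;\,Y\le y]\,.
\]
Up to exchanging the strands, the non-Cram\'er regime is the one in which $M/N$ exceeds $\gamma_c$.

Two scales are attached to $N$ copies of $Y$. The scale $m_N$ of their maximum is defined by $\oF(m_N)\sim1/N$. The scale $a_N$ of the fluctuations of their sum is defined by
\[
L(a_N)\,a_N^{-1-\alpha}\sim\frac1N\ \ \text{ if }\alpha<1\,,\qquad \sigma(a_N)\,a_N^{-2}\sim\frac1N\ \ \text{ if }\alpha\ge1\,.
\]

\subsection{The big-jump domain}

From now on $M$ depends on $N$, limits are taken as $N\to\infty$, and the surplus is
\[
t=t_N:=M-\gamma_cN\,.
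\]
The hypotheses are those of \cite{BGK}:
\begin{equation}\label{eq:hyp}
\frac{t}{a_N}\to+\infty\qquad\text{and, if }\alpha\ge1\,,\qquad \frac{t^2}{N\sigma(t)}\ge C_0\log N\,.
\end{equation}
Here $C_0$ is a large enough constant that depends only on $K(\cdot)$; an admissible value is given in Appendix~\ref{app}. No upper bound on $t_N$ is assumed.

\subsection{Main results I: polymer trajectories}

Choose any positive sequences such that
\begin{equation}\label{eq:seq}
u_N\gg1\,,\qquad t\gg m_N^+\gg m_N\,,\qquad t\gg a_N^+\gg a_N\,,\qquad t\gg\tilde a_N^+\gg a_N\,.
\end{equation}
The \emph{Big Loop} and \emph{Unbound Strand} events are
\begin{align*}
\BL&:=\big\{|\cM_1-t|\le a_N^+,\ \cM_2<m_N^+,\ \max(V_1,V_2)\le u_N\big\}\,,\\
\US&:=\big\{\cM_1<m_N^+,\ V_1\le u_N,\ |V_2-t|\le\tilde a_N^+\big\}\,.
\end{align*}
They are disjoint for $N$ large.

\begin{theorem}[{\cite[Theorem 1.1]{BGK}}]\label{th:main}
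Assume \eqref{eq:hyp} and \eqref{eq:seq}.
\begin{enumerate}
\item If $\oa<1$, then $\bP^f_{N,M,h}(\US)\to1$.
\item If $\oK<\infty$, then
\[
\bP^f_{N,M,h}(\US)\sim\frac1{1+Q_N}\qquad\text{and}\qquad\bP^f_{N,M,h}(\BL)\sim\frac{Q_N}{1+Q_N}\,,
\]
where
\[
Q_N:=\frac{c_*\oK}{\mu}\,\frac{NK(t)}{K_f(t)}=\frac{e^h\,\oK}{\mu\,(e^\zeta-1)}\,N\,t^{\oa-2-\alpha}\,\frac{L(t)}{\overline L(t)}\,.
\]
\end{enumerate}
In both cases $\bP^f_{N,M,h}(\BL\cup\US)\to1$.
\end{theorem}

The remaining case, $\oa=1$ with $\oK=\infty$, is excluded from the theorem in \cite{BGK} as well, since a different behavior can occur there.

\section{Main results II: sharp estimates on the partition functions}

Assumptions \eqref{eq:hyp} and \eqref{eq:seq} are in force in the rest of the paper.

\subsection{On the constrained partition function}

For $0\le i\le N$ and $0\le j\le M$ let
\[
z_{i,j}:=\bP\big((N-i,M-j)\in\hat\tau\big)\,.
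\]
This is the sum of $\prod_l\hat K(x_l,y_l)$ over the trajectories with $V_1=i$ and $V_2=j$. Let $z^*_{i,j}$ be the same sum restricted to the trajectories such that
\begin{equation}\label{eq:star}
|\cM_1-t|\le a_N^+\qquad\text{and}\qquad\cM_2<m_N^+\,.
\end{equation}
Both quantities are set to zero if $i>N$ or $j>M$.

\begin{theorem}\label{th:Zc}
For fixed $i,j\ge0$,
\begin{equation}\label{eq:Zc1}
z_{i,j}\sim z^*_{i,j}\sim\frac{c_*}{\mu^2}\,NK(t)\,.
\end{equation}
Moreover there is a constant $C$ such that, for $N$ large and all $i,j\ge0$,
\begin{equation}\label{eq:Zc2}
z_{i,j}\,\ind_{\{j\le t/2\}}\le CNK(t)\qquad\text{and}\qquad z^*_{i,j}\le CNK(t)\,.
\end{equation}
\end{theorem}

The case $i=j=0$ gives the asymptotics of $Z^c_{N,M,h}$ and shows that $\bP^c_{N,M,h}(\BL)\to1$. These are the results of \cite{BGK} for the constrained model.

\subsection{On the free partition function}

Set
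\[
\hat Z(E):=e^{-\zeta N}Z^f_{N,M,h}(E)\,,\qquad g(i):=K_f(i)\,e^{-\zeta i}\,,\qquad G:=\sum_{i\ge0}g(i)<\infty\,.
\]
A trajectory thus contributes $g(V_1)K_f(V_2)\prod_l\hat K(x_l,y_l)$ to $\hat Z$.

\begin{theorem}\label{th:Zf}
We have
\begin{align}
\hat Z(V_2\le t/2)&\sim\hat Z(\BL)\sim\frac{c_*G\oK}{\mu^2}\,NK(t)&&\text{if }\oK<\infty\,,\label{eq:Zf1}\\
\hat Z(V_2\le t/2)&=o\big(K_f(t)\big)&&\text{if }\oa<1\,,\label{eq:Zf2}\\
\hat Z(V_2>t/2)&\sim\hat Z(\US)\sim\frac G\mu\,K_f(t)&&\text{in all cases.}\label{eq:Zf3}
\end{align}
\end{theorem}

\subsection{From the partition functions to the trajectories}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $A_N:=GK_f(t)/\mu$, so that $\hat Z(\US)\sim A_N$. If $\oa<1$, then \eqref{eq:Zf2} and \eqref{eq:Zf3} give $e^{-\zeta N}Z^f_{N,M,h}\sim A_N$. If $\oK<\infty$, then \eqref{eq:Zf1} reads $\hat Z(V_2\le t/2)\sim\hat Z(\BL)\sim Q_NA_N$, and adding \eqref{eq:Zf3} gives $e^{-\zeta N}Z^f_{N,M,h}\sim(1+Q_N)A_N$. Taking ratios proves (1) and (2). The last claim follows because $\BL$ and $\US$ are disjoint for $N$ large.
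\end{proof}

\subsection{The ideas of the proof and their origin}

We measure the surplus with the centered walk of increments $Y-\gamma_cX$. The number of loops is random, but it is at most $N$. Maximal inequalities for this walk therefore handle all its possible values at once, and it never has to be localized beyond the law of large numbers. This centering is classical for cumulative processes \cite{Smith}.

Next we remove the largest loop. Its size $J$ is determined by the other loops, so $z_{i,j}$ is exactly an expectation involving $K(J)$, in which the second coordinate is no longer constrained. This is a local version of the identity behind the estimator of Asmussen and Kroese \cite{AK}. Singling out the largest jump is also the starting point of \cite{AL} and of the estimates in \cite{BGK}.

Typically $J\sim t$, so all that is needed is a uniformly integrable bound on $K(J)/K(t)$. This ratio is large only if $J$ is small. In that case the walk has absorbed the surplus with steps no larger than $J$, which is very unlikely. We express this as a moment bound on a single random variable $R$, and the same variable serves for all positions of the endpoint. The bound comes from a truncated exponential moment, as in \cite{FN} and \cite[Lemma 2.1]{DDS}, and we prove it in full.

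Theorem~\ref{th:Zc} is proven in Section~\ref{sec:c} and Theorem~\ref{th:Zf} in Section~\ref{sec:f}.

\section{The constrained partition function: proof of Theorem~\ref{th:Zc}}\label{sec:c}

Below, $N$ is large and $c,C$ are positive constants that may change from line to line. They do not depend on $N$, nor on the variables $i,j,x,y,q$.

\subsection{Standard facts}

Let $T_k:=X_1+\cdots+X_k$. For $n\ge0$ let $\kappa_n:=\max\{k:T_k\le n\}$ and $H_n:=\{T_{\kappa_n}=n\}$. Note that $\kappa_n\le n$. Since $\bP(X=1)>0$, the renewal theorem \cite[Ch.~XIII]{Feller} and the law of large numbers give
\begin{equation}\label{eq:ren}
\bP(H_n)\to1/\mu\qquad\text{and}\qquad\kappa_n/n\to1/\mu\ \text{ a.s.,}\qquad\text{as }n\to\infty\,.
\end{equation}

For a regularly varying function $f$ of index $\rho$ we use the following facts \cite[\S1.5]{BGT}.
\begin{itemize}
\item \emph{Uniform convergence:} $f(y')/f(y)\to1$ when $y\to\infty$ and $y'/y\to1$.
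\item \emph{Potter's bound:} for $\delta>0$ and $y,y'$ large, $f(y')/f(y)\le2\max_\pm(y'/y)^{\rho\pm\delta}$.
\item \emph{Karamata's theorem:} $|1+\rho|^{-1}yf(y)$ is equivalent to $\sum_{n\le y}f(n)$ if $\rho>-1$, and to $\sum_{n>y}f(n)$ if $\rho<-1$. If $\rho\le-1$, then $yf(y)=o(\sum_{n\le y}f(n))$.
\end{itemize}
With $p:=3+\alpha$ and $r:=|\oa|+1$, Potter's bound yields
\begin{equation}\label{eq:potter}
\frac{K(n)}{K(t)}\le C\max\Big(1,\frac tn\Big)^p\ \ \text{ for }n\ge2\,,\qquad \frac{K_f(n)}{K_f(t)}\le C\Big(\frac nt\Big)^r\ \ \text{ for }n>\frac t2\,.
\end{equation}
By \eqref{eq:marg} and Karamata's theorem, $\oF(y)\sim c_*yK(y)/(1+\alpha)$ and, for $y\ge1$,
\begin{equation}\label{eq:kara}
y^2\oF(y)\le y\,\bE[Y;Y>y]\le C\sigma(y)\,,\qquad\text{while}\quad\sigma(y)\le Cy^2\oF(y)\ \text{ if }\alpha<1\,.
\end{equation}
Hence $\oF(a_N)\le C\sigma(a_N)/a_N^2\le C/N$ for every $\alpha>0$. As $\oF$ has negative index, $t\gg a_N$ and $m_N^+\gg m_N$ imply
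\begin{equation}\label{eq:small}
NtK(t)\to0\qquad\text{and}\qquad N\,\bP(Y\ge m_N^+)\to0\,.
\end{equation}

\subsection{The centered walk}

Set
\[
\xi:=Y-\gamma_cX\,,\qquad\xi_l:=Y_l-\gamma_cX_l\,,\qquad S_k:=\xi_1+\cdots+\xi_k\,,\qquad\oY_k:=\max_{l\le k}Y_l\,.
\]
Then $\bE[\xi]=0$ and $-\gamma_cX\le\xi\le Y$. With the convention $\max\emptyset=0$, define
\[
S^*:=\max_{0\le k\le N}|S_k|\,,\qquad U:=\max_{0\le k\le N}\frac{-S_k}{t}\,,\qquad R:=\max\Big\{\frac{t}{\oY_k}:\,1\le k\le N,\ S_k\ge\frac t4\Big\}\,.
\]
So $R$ vanishes unless the walk reaches $t/4$, and it is large only if the walk gets there by small steps.

\begin{lemma}\label{lem}
We have $\bP(S^*\ge b)\le Ca_N/b$ for all $b>0$. Moreover $\bE[U^r]\to0$ and $\bE[R^p]\to0$.
\end{lemma}

\begin{proof}
If $f\ge0$ and $\bE[f(\xi)]\le e^\beta$ with $\beta\ge0$, then $e^{-k\beta}\prod_{l\le k}f(\xi_l)$ is a non-negative supermartingale. Therefore
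\begin{equation}\label{eq:max}
\bP\Big(\max_{0\le k\le N}\prod_{l\le k}f(\xi_l)\ge e^s\Big)\le e^{-s+N\beta}\,.
\end{equation}
We apply this inequality twice.

\smallskip\noindent
\emph{The variables $U$ and $S^*$.} Write $a=a_N$. The quantity $e^{-w}-1+w$ is at most $w^2e^{|w|}$ for $w\le0$, and at most $\min(w,w^2)$ for $w\ge0$. Taking $w=\xi/a$ and using \eqref{eq:marg} and \eqref{eq:kara},
\[
\bE\big[e^{-\xi/a}\big]-1\le\frac{\gamma_c^2\,\bE[X^2e^{\gamma_cX/a}]+\sigma(a)+a\,\bE[Y;Y>a]}{a^2}\le C\,\frac{\sigma(a)}{a^2}\le\frac CN\,.
\]
By \eqref{eq:max}, $\bP(tU\ge sa)\le Ce^{-s}$ for all $s\ge0$. Hence $\bE[U^r]\le C(a/t)^r\to0$. Since $S_N$ is centered, we also get $\bE|S_N|=2\,\bE[S_N^-]\le2\,\bE[tU]\le Ca$. Doob's inequality then gives the bound on $S^*$.

\smallskip\noindent
\emph{The variable $R$.} For $y\ge1$ let $v(y):=\bE[\xi^2;\xi\le y]$. This function is non-decreasing and, by \eqref{eq:kara},
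\begin{equation}\label{eq:v}
v(y)\le\gamma_c^2\,\bE[X^2]+\bE[\min(Y,y)^2]\le C\sigma(y)\,.
\end{equation}
Let $q\in[1,t]$, $y:=t/q$ and $0<\lambda\le1/y$. Since $e^w\le1+w+w^2$ for $w\le1$, and $\bE[\xi;\xi\le y]\le0$, we have
\[
\bE\big[e^{\lambda\xi};\,\xi\le y\big]\le1-\bP(\xi>y)+\lambda^2v(y)\,.
\]
If $R\ge q$, there is $k\le N$ such that $S_k\ge t/4$ and $\xi_1,\ldots,\xi_k\le y$. So \eqref{eq:max} with $f(\xi)=e^{\lambda\xi}\ind_{\{\xi\le y\}}$ gives
\begin{equation}\label{eq:R}
\bP(R\ge q)\le\exp\Big(-\frac{\lambda t}4+N\big[\lambda^2v(y)-\bP(\xi>y)\big]^+\Big)\,.
\end{equation}

If $\alpha<1$, then $\bP(\xi>y)\ge\bP(X=1,Y>y+\gamma_c)\ge c\oF(y)$. By \eqref{eq:kara} and \eqref{eq:v} it follows that $v(y)\le Cy^2\,\bP(\xi>y)$ for all $y\ge1$. Thus the positive part in \eqref{eq:R} vanishes for $\lambda=\varepsilon/y$, where $\varepsilon\in(0,1)$ is a small constant, and $\bP(R\ge q)\le e^{-\varepsilon q/4}$.

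If $\alpha\ge1$, let $\Theta:=t^2/(Nv(t))$. By \eqref{eq:hyp} and \eqref{eq:v} we can choose $C_0$ so that
\begin{equation}\label{eq:Theta}
\Theta\ge65\,p\log N\,.
\end{equation}
Take $\lambda=\theta/t$ with $\theta:=\min(q,\Theta/8)$. The exponent in \eqref{eq:R} is at most $-\theta/4+\theta^2/\Theta\le-\theta/8$, so $\bP(R\ge q)\le e^{-q/8}+e^{-\Theta/64}$. Moreover $v(t)\le C\sigma(t)=o(t)$ because $\bE[Y]<\infty$. Hence $t\le N\Theta$ and
\[
t^pe^{-\Theta/64}\le\Theta^pe^{\Theta/65-\Theta/64}\to0\,.
\]

In both cases $\bP(R\ge q)\le e^{-cq}+o(t^{-p})$, uniformly in $q\in[1,t]$. In addition $R\le t$, and $\eta_N:=\bP(R>0)\le\bP(S^*\ge t/4)\to0$. Therefore
\[
\bE[R^p]\le\eta_N+\int_1^\infty p\,q^{p-1}\min(\eta_N,e^{-cq})\,dq+o(1)\,,
\]
which tends to zero by dominated convergence.
\end{proof}

We will work on the event
\[
\Omega_N:=\Big\{S^*\le\tfrac12\min(a_N^+,\tilde a_N^+),\ \ \oY_N<m_N^+\Big\}\,.
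\]
Lemma~\ref{lem} and \eqref{eq:small} show that $\bP(\Omega_N^c)\to0$, and hence that
\begin{equation}\label{eq:bad}
\bE\big[1+R^p+U^r;\ \Omega_N^c\big]\to0\,.
\end{equation}

\subsection{Removing the largest loop}

For $n\ge0$, consider the sequences of loops $(x_l,y_l)_{l\le k}$ with $\sum_lx_l=n$. The product $\prod_l\hat K(x_l,y_l)$ is the probability that $(X_l,Y_l)=(x_l,y_l)$ for all $l\le k$. These events partition $H_n$, and on each of them $\kappa_n=k$. So a weighted sum over such sequences is an expectation on $H_n$, where
\begin{equation}\label{eq:height}
Y_1+\cdots+Y_{\kappa_n}=\gamma_cn+S_{\kappa_n}\,.
\end{equation}

Let $j<M$, so that every trajectory counted in $z_{i,j}$ has a loop. Remove the first loop of maximal size and call it $(x,J)$. What remains is a sequence as above, with $n=N-i-x$, and \eqref{eq:height} shows that
\begin{equation}\label{eq:J}
J=t+\gamma_c(i+x)-j-S_{\kappa_n}\,.
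\end{equation}
Conversely, given $x$ and the remaining sequence, define $J$ by \eqref{eq:J}. Let $\nu$ be the number of places, among the $\kappa_n+1$ available, at which $(x,J)$ can be inserted so as to be the first loop of maximal size. We obtain the exact formula
\begin{equation}\label{eq:exact}
\frac{z_{i,j}}{NK(t)}=\sum_{x=1}^{N-i}e^{h-\zeta x}\,\bE[\Phi_x]\,,\qquad\Phi_x:=\frac{\nu}{N}\,\frac{K(x+J)}{K(t)}\,\ind_{H_n}\,,
\end{equation}
where $\nu=\Phi_x=0$ if $J<1$. Observe that $\nu\le\kappa_n+1\le N$, that $\nu=0$ if $J<\oY_{\kappa_n}$, and that $\nu=\kappa_n+1$ if $J>\oY_{\kappa_n}$.

The same formula holds for $z^*_{i,j}$, with $\Phi_x$ replaced by $\Phi_x^*$, the product of $\Phi_x$ and the indicator that the trajectory after insertion satisfies \eqref{eq:star}. This condition does not depend on the place of insertion. (For $j\ge M$ we simply have $z^*_{i,j}=0$.)

\smallskip\noindent
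\emph{Domination.} Suppose that $j\le t/2$ and $\Phi_x>0$. By \eqref{eq:J}, $J+S_{\kappa_n}\ge t/2$. So either $J\ge t/4$, or $S_{\kappa_n}>t/4$, and in the second case $t/J\le t/\oY_{\kappa_n}\le R$. Next, for any $j$, $\Phi_x^*>0$ implies $J\ge t-a_N^+\ge t/4$. Thus \eqref{eq:potter} gives
\begin{equation}\label{eq:dom}
\Phi_x\le C(1+R^p)\ \ \text{ if }j\le t/2\,,\qquad\Phi_x^*\le C\ \ \text{ for all }j\,.
\end{equation}
Since $\bE[R^p]$ is bounded, \eqref{eq:exact} yields \eqref{eq:Zc2}.

\smallskip\noindent
\emph{Limit.} Fix $i$, $j$ and $x$. By \eqref{eq:dom} and \eqref{eq:bad}, the event $\Omega_N^c$ contributes $o(1)$ to $\bE[\Phi_x]$ and to $\bE[\Phi_x^*]$. On $\Omega_N\cap H_n$, for $N$ large, we have $|J-t|\le a_N^+$ and $\oY_{\kappa_n}<m_N^+<J$. Hence on this event $\nu=\kappa_n+1$, condition \eqref{eq:star} holds, and $K(x+J)/K(t)\to1$ uniformly. It follows that both $\bE[\Phi_x]$ and $\bE[\Phi_x^*]$ are equal to
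\[
\bE\Big[\frac{\kappa_n+1}{N};\ H_n\cap\Omega_N\Big]+o(1)\,.
\]
This tends to $1/\mu^2$, by \eqref{eq:ren} and because $(\kappa_n+1)/N\le1$. The bounds \eqref{eq:dom} allow us to pass to the limit in the sum over $x$ in \eqref{eq:exact}, and \eqref{eq:Zc1} follows. \qed

\section{The free partition function: proof of Theorem~\ref{th:Zf}}\label{sec:f}

\subsection{Short free end: proof of \eqref{eq:Zf1} and \eqref{eq:Zf2}}

By definition,
\[
\hat Z(V_2\le t/2)=\sum_{i\ge0}\,\sum_{0\le j\le t/2}g(i)K_f(j)\,z_{i,j}\,,\qquad\hat Z(\BL)=\sum_{0\le i,j\le u_N}g(i)K_f(j)\,z^*_{i,j}\,.
\]
If $\oK<\infty$, divide by $NK(t)$. Theorem~\ref{th:Zc} and dominated convergence then give \eqref{eq:Zf1}. If $\oa<1$, then \eqref{eq:Zc2} and Karamata's theorem give
\[
\hat Z(V_2\le t/2)\le CNK(t)\sum_{j\le t/2}K_f(j)\le CNtK(t)\,K_f(t)\,,
\]
and \eqref{eq:Zf2} follows from \eqref{eq:small}.

\subsection{Long free end: proof of \eqref{eq:Zf3}}

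Let $E$ be either $\{V_2>t/2\}$ or $\US$. For $N$ large, $\US\subset E\subset\{V_2>t/2\}$. This time no loop is removed. By \eqref{eq:height}, a trajectory with $V_1=i$ has $V_2=W$, where
\[
W:=t+\gamma_ci-S_{\kappa_n}\,,\qquad n:=N-i\,.
\]
Let $D_i$ be the event that $H_n$ occurs and that $(X_l,Y_l)_{l\le\kappa_n}$ is a trajectory in $E$. Then
\begin{equation}\label{eq:exact2}
\frac{\hat Z(E)}{K_f(t)}=\sum_{i=0}^Ng(i)\,\bE[\Psi_i]\,,\qquad\Psi_i:=\frac{K_f(W)}{K_f(t)}\,\ind_{D_i}\,.
\end{equation}
On $D_i$ we have $1/2<W/t\le1+\gamma_ci+U$, so \eqref{eq:potter} gives
\begin{equation}\label{eq:dom2}
\Psi_i\le C(1+i)^r(1+U^r)\,.
\end{equation}

Fix $i$. By \eqref{eq:dom2} and \eqref{eq:bad}, the event $\Omega_N^c$ contributes $o(1)$ to $\bE[\Psi_i]$. On $\Omega_N\cap H_n$, for $N$ large, we have $i\le u_N$, $|W-t|\le\tilde a_N^+$ and $\oY_{\kappa_n}<m_N^+$. Hence on this event the trajectory is in $\US$, and $\Psi_i\to1$ uniformly. Therefore
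\[
\bE[\Psi_i]=\bP(H_n\cap\Omega_N)+o(1)\to1/\mu\,.
\]
Since $\sum_ig(i)(1+i)^r<\infty$ and $\bE[U^r]$ is bounded, dominated convergence in \eqref{eq:exact2} shows that $\hat Z(E)/K_f(t)\to G/\mu$. This is \eqref{eq:Zf3}, and the proof of Theorem~\ref{th:Zf} is complete. \qed

\appendix

\section{About the constant $C_0$}\label{app}

The second condition in \eqref{eq:hyp} was used only to obtain \eqref{eq:Theta}. We check here that $C_0$ can be chosen independently of $h$. Let $\alpha\ge1$. First,
\[
\bE[Y^2]-\bE[X^2]=e^h\sum_{x<y}(y^2-x^2)K(x+y)\big(e^{-\zeta x}-e^{-\zeta y}\big)\ge0\,.
\]
If $\bE[Y^2]<\infty$, the first inequality in \eqref{eq:v} therefore gives $v(t)\le(1+\gamma_c^2+o(1))\,\sigma(t)$. If $\bE[Y^2]=\infty$, it gives $v(t)\le(1+o(1))\,\sigma(t)$, because $\sigma(t)\to\infty$ and $t^2\oF(t)=o(\sigma(t))$.

Second, $\bE[Y\mid X]\le\Gamma X$, where
\[
\Gamma:=\sup_{x\ge1}\frac{\sum_{y\ge1}yK(x+y)}{x\sum_{y\ge1}K(x+y)}
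\]
depends only on $K(\cdot)$ and is finite by Karamata's theorem. Hence $\gamma_c\le\Gamma$, and \eqref{eq:Theta} holds for $N$ large with $C_0=66\,(3+\alpha)(1+\Gamma^2)$. We have not tried to optimize this value.

\end{document}
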